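\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Rep}{Rep}
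\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title[Quantum Adams operations and $p$-curvature]{Quantum K theory of projective varieties, Adams operations, and $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum Adams operations in the small quantum K theory, in the sense of Givental and Lee, of every smooth projective variety. We prove that they compute the $p$-curvature of the $q$-difference connection at every root of unity. This solves for stable maps two problems of Bai and Lee, who treated quasimaps to holomorphic symplectic quotients. The results hold integrally and equivariantly, with no positivity or semisimplicity assumption. We deduce that the $p$-curvature is conjugate to a Frobenius twist of quantum multiplication by a quantum line bundle. We also deduce that the determinant of this multiplication, and its eigenvalues for a torus action with finitely many fixed points, satisfy an integrality property of Ooguri--Vafa type.
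\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Bai and J.~H.~Lee asked in \cite[Questions 1.1 and 1.2]{BL} how to deform the Adams operations to quantum K theory, and how to compute the $p$-curvature of the quantum $q$-difference connection on a moduli space of curves. They gave answers for quasimaps to holomorphic symplectic quotients of vector spaces. They left open the case of stable maps, which is the setting of their first question. We settle this case for all smooth projective targets.

The classical model is due to Atiyah \cite{At}. Let $E$ be a vector bundle, and let the group $\mu_k$ of $k$-th roots of unity permute the factors of $E^{\otimes k}$ cyclically. Write $\Rep(\mu_k)=\Z[q]/(q^k-1)$, and let $\zeta=\zeta_k$ be a primitive $k$-th root of unity. Then the $k$-th Adams operation is
\begin{equation}\label{E:atiyah}
\psi^k[E]=[E^{\otimes k}]\big|_{q=\zeta}.
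\end{equation}
The quantum operation places the $k$ factors at the $k$-th roots of unity on a parametrized rational curve.

Throughout, $X$ is a smooth complex variety which is projective, or more generally projective over an affine variety, and $T$ is a torus acting on $X$. The torus may be trivial. Let $(\QK_T(X),\star)$ be the small quantum K ring of Givental and Y.-P.~Lee \cite{Gi,Lee}. Its elements are formal sums $\sum_\beta a_\beta Q^\beta$ over effective curve classes, with $a_\beta\in\K_T(X)$. We put $\psi^k(Q^\beta)=Q^{k\beta}$.

For an equivariant line bundle $L$, let $\sigma_L$ be the substitution $Q^\beta\mapsto q^{-L\cdot\beta}Q^\beta$. The \emph{$q$-difference connection} of $X$ consists of the operators
\begin{equation}\label{E:connection}
\cA_L=S^{-1}\circ L\,\sigma_L\circ S,\qquad
S(a)=a+\sum_{\beta\ne0}Q^\beta\,\ev_{1*}\Bigl(\frac{\ev_2^*a}{1-q\bL_1}\otimes\cO^{\rm vir}\Bigr).
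\end{equation}
Here the push-forward is from $\Mbar_{0,2}(X,\beta)$, and $\bL_1$ is the cotangent line at the first marked point. Although $S$ has poles at roots of unity, the coefficients of $\cA_L$ are Laurent polynomials in $q$, by results of Givental--Tonita \cite{GT} and Iritani--Milanov--Tonita \cite{IMT}. In \S\ref{sec:pcurv} we construct $\cA_L$ with integer coefficients. At $q=\zeta$ we have $\sigma_L^k=\id$, so $\cA_L^k$ is a $Q$-linear endomorphism of
\[ \cH_\zeta=(\K_T(X)\otimes\Z[\zeta])[[Q]]. \]
It is called the \emph{$p$-curvature}, whether or not $k$ is prime.

\begin{thm}\label{thm:adams}
For every $k\ge1$ and $a\in\QK_T(X)$, formula \eqref{E:defPsi} below defines a linear endomorphism $\Psi^k_a$ of $\cH_\zeta$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Modulo $Q$ it is multiplication by $\psi^k(a)$. For $k=1$ it is the operator $a\star$.
\item The map $a\mapsto\Psi^k_a$ is a ring homomorphism:
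\[ \Psi^k_{a+b}=\Psi^k_a+\Psi^k_b,\qquad \Psi^k_{a\star b}=\Psi^k_a\circ\Psi^k_b,\qquad \Psi^k_1=\id. \]
Moreover $\Psi^k_{ca}=\psi^k(c)\Psi^k_a$ for $c\in\Rep(T)[[Q]]$.
\item If $k=p$ is prime, then $\Psi^p_a\equiv(a\star)^p$ modulo $1-\zeta$.
\item $\Psi^k_a$ commutes with $\cA_L$ for every $L$.
\end{enumerate}
\end{thm}

Define the \emph{quantum line bundle} $\hL=\cA_L(1)|_{q=1}\in\QK_T(X)$. It equals $L$ modulo $Q$. Our main result identifies the $p$-curvature.

\begin{thm}\label{thm:pcurv}
For every $k\ge1$ and every equivariant line bundle $L$,
\[ \cA_L^k\big|_{q=\zeta}=\Psi^k_{\hL}. \]
\end{thm}

We give two applications, whose statements do not involve the new operations. Let $R$ be the ring obtained from $\Rep(T)$ by inverting $1-t$ for all characters $t\neq1$. No prime number is invertible in $R$. If $X^T$ is finite, then over $R$ the quantum K ring is a product of copies of $R[[Q]]$, one for each fixed point $x$. Let $\lambda_{L,x}\in R[[Q]]$ be the component of $\hL$ at $x$. These series are the eigenvalues of $\hL\star$.

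\begin{thm}\label{thm:spectrum}
(a) Let $T$ be trivial. After inverting $k$, the $p$-curvature $\cA_L^k|_{q=\zeta}$ is conjugate to the operator obtained from $\hL\star$ by the substitution $Q^\beta\mapsto Q^{k\beta}$.

(b) Let $X^T$ be finite. Then the $p$-curvature is diagonalizable over $R[\zeta][[Q]]$, with eigenvalues $\psi^k(\lambda_{L,x})$ for $x\in X^T$.
\end{thm}

For projective $X$, let $\K_{\rm num}(X)$ be the quotient of $\K(X)$ by the kernel of the pairing $\chi(X,a\cdot b)$. It is a free abelian group of finite rank.

\begin{thm}\label{thm:integrality}
(a) Let $X$ be projective and $T$ trivial. There are integers $n_\beta$ such that for all line bundles $L$,
\[ \det\bigl(\hL\star\,;\ \K_{\rm num}(X)[[Q]]\bigr)=\prod_{\beta\ne0}(1-Q^\beta)^{(L\cdot\beta)\,n_\beta}. \]

(b) Let $X^T$ be finite and $x\in X^T$. There are elements $\Omega_{x,\beta}\in R$ such that for all equivariant line bundles $L$,
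\[ \lambda_{L,x}=L|_x\cdot\exp(\partial_L\mathcal W_x),\qquad
\mathcal W_x=\sum_{\beta\neq0}\sum_{n\ge1}\frac{\psi^n(\Omega_{x,\beta})\,Q^{n\beta}}{n^2}, \]
where $\partial_LQ^\beta=(L\cdot\beta)Q^\beta$.
\end{thm}

The series $\mathcal W_x$ plays the role of an effective twisted superpotential. Part (b) says that it has an integral dilogarithm expansion of the kind introduced by Ooguri and Vafa \cite{OV}. Compare the admissible series of Kontsevich and Soibelman \cite[\S6]{KoSo}, and see \cite{JM} for the relation between quantum K theory and three-dimensional gauge theory.

The cohomological counterparts of the $\Psi^k_a$ are the quantum Steenrod operations \cite{Fu,Wil,SW}. J.~H.~Lee \cite{JHL} conjectured that these compute the $p$-curvature of the quantum connection, and proved it for many symplectic resolutions; for later work see \cite{BLP,PS,Se}. In K theory, Koroteev and Smirnov \cite{KS} found the eigenvalues of the $p$-curvature in the quasimap theory of Nakajima varieties. Theorem~\ref{thm:spectrum} is a stable map version of their result for general targets. The poles of $S$ at roots of unity are described by the Riemann--Roch theorem of \cite{GT}, which we do not use.

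The closest work is \cite{BL}. It contains the quasimap analogues of Theorem~\ref{thm:adams}(a),(b),(d) and of Theorem~\ref{thm:pcurv}, and it announces a future study of stable maps to symplectic manifolds. We take from \cite{SW,BL} the configuration of marked points, and from \cite{BL} the idea of comparing line bundles inserted at the roots of unity with an iterate of the connection. The arguments of \cite{BL} use a presentation of the target as a GIT quotient, which supplies tautological line bundles at every point of the domain.

For a general target we use instead the determinant of $R\varphi_*f^*L$, where $f:C\to X$ is a stable map and $\varphi:C\to\bP^1$ is a parametrization of its domain. The fibre of this determinant at $0$ produces the connection, as do similar line bundles in \cite{GL,Ok}. But the fibre is defined at every point of $\bP^1$, and it depends only on the part of $C$ lying near that point. We can therefore move $k$ copies of it from $0$ to the roots of unity, and then split them off onto the teeth of a comb. Gluing at each node of the comb involves the inverse of the quantum K metric. We prove the gluing formula with complexes rather than classes, so that it keeps track of the group permuting the nodes.

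The second half of \cite[Question 1.1]{BL} asks for a comparison with the quantum Steenrod operations of symplectic topology. We do not address it.

\section{Preliminaries on cyclic powers}\label{sec:prelim}
We first fix notation and record the properties of cyclic powers that we need.

Curve classes $\beta$ range over the submonoid of $H_2(X;\Z)$ generated by complete rational curves. Fix an equivariant ample line bundle $H$. Only finitely many $\beta$ have $H\cdot\beta$ below a given bound. For an abelian group $V$, let $V[[Q]]$ be the group of formal sums $\sum v_\beta Q^\beta$, complete for the filtration by $H\cdot\beta$. Reduction \emph{modulo $Q$} discards the terms with $\beta\ne0$. All linear maps are assumed continuous. A $Q$-linear map $V[[Q]]\to V'[[Q]]$ which is bijective modulo $Q$ is bijective, by a geometric series. This is a form of the Nakayama argument used for quantum K rings in \cite[Appendix A]{GMSZ}.

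The letter $\Gamma$ denotes $\C^*$ or one of its subgroups $\mu_k$. It acts trivially on $X$, and on $\bP^1$ by scaling the coordinate. We let $q\in\Rep(\Gamma)$ be the character of the cotangent line of $\bP^1$ at $0$, and we put
\[ \cH_\Gamma=\K_{T\times\Gamma}(X)[[Q]]=(\K_T(X)\otimes\Rep(\Gamma))[[Q]]. \]
Note that a representation of $\mu_k$ induced from a proper subgroup vanishes at $q=\zeta$.

A \emph{series} on $X$ is a formal direct sum $A=\bigoplus_\beta Q^\beta A_\beta$ of $T$-equivariant perfect complexes. Every element of $\K_T(X)[[Q]]$ is the class $[A]$ of a series. The external power $A^{\boxtimes k}$ is a series on $X^k$. It is equivariant for the symmetric group $S_k$, with the Koszul sign rule. Indexing the factors by $\mu_k$ makes it $\mu_k$-equivariant. Parts (a)--(c) of the next lemma go back to \cite{At}.

\begin{lemma}\label{lemma:power}
\begin{enumerate}[label=(\alph*)]
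\item The class $[A^{\boxtimes k}]\in\K_{T\times\mu_k}(X^k)[[Q]]$ depends only on $[A]$.
\item The series $(\bigoplus_iA_i)^{\boxtimes k}$ is the direct sum of $\bigoplus_iA_i^{\boxtimes k}$ and of series induced from proper subgroups of $\mu_k$.
\item The restriction of $[A^{\boxtimes k}]$ to the diagonal equals $\psi^k[A]$ at $q=\zeta$.
\item The coefficient of $Q^\gamma$ in $[A^{\boxtimes k}]$ is unchanged by multiplication by $q^{L\cdot\gamma}$, for any line bundle $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent perfect complexes by bounded complexes of equivariant vector bundles. Consider the ring $\prod_{k\ge0}\K_{T\times S_k}(X^k)[[Q]]$ with the induction product. The element $\Pi(A)=\sum_k[A^{\boxtimes k}]$ is a unit, and it equals $1$ if $A$ is acyclic. An exact sequence $0\to A'\to A\to A''\to0$ gives an equivariant filtration of $A^{\boxtimes k}$ whose quotients are induced from the series $A'^{\boxtimes i}\boxtimes A''^{\boxtimes(k-i)}$. Hence $\Pi(A)=\Pi(A')\Pi(A'')$. Each coefficient of $\Pi(A)$ involves only finitely many $A_\beta$, so (a) follows.

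For (b), expand the power and group the terms into $\mu_k$-orbits. By (a) and (b), the class in (c) is additive in $[A]$. It commutes with pull-back, and it equals $Q^{k\beta}L^k$ for $A=Q^\beta L$. The splitting principle gives (c).

For (d), take a term $A_{\beta_1}\boxtimes\dots\boxtimes A_{\beta_k}$ with $\sum\beta_i=\gamma$, and let $\mu_m$ be the stabilizer of the tuple $(\beta_i)$. Then $m$ divides $L\cdot\gamma$, so $q^{L\cdot\gamma}$ is trivial on $\mu_m$. The sum over the orbit of this term is induced from $\mu_m$, and is therefore isomorphic to its twist by $q^{L\cdot\gamma}$.
\end{proof}

\section{Quantum K theory and stable maps with a fixed domain}\label{sec:moduli}
We attach an element of $\cH_\Gamma$ to a rational curve with insertions and a $\Gamma$-action, and prove a deformation and a gluing formula for it. Without the group action, such formulae are due to \cite{Gi,Lee}. We use derived moduli stacks, so that base change and the projection formula hold as equivariant isomorphisms of complexes. Pull-backs, push-forwards and fibre products involving these stacks are derived.

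\subsection{Moduli spaces}
Let $B$ be a point or an open subset of $\mathbb A^1$. Let $\Sigma\to B$ be a family of connected nodal curves of genus zero, with disjoint sections $p_i$ in the smooth locus. We do not assume that it is stable. Let $\fM(\Sigma)$ be the stack over $B$ of prestable pointed genus zero curves $(C,x_i)$ with a map $\varphi:C\to\Sigma$ of degree one such that $\varphi(x_i)=p_i$. Thus each component of a fibre of $\Sigma$ is the isomorphic image of exactly one component of $C$, and the other components of $C$ are contracted.

A node $\nu$ of a fibre of $\Sigma$ lies on two components, which correspond to two components of $C$. Let $N_\nu(C)$ be the nonempty set of nodes of $C$ that separate them.

\begin{lemma}\label{lemma:local}
The stack $\fM(\Sigma)$ is algebraic, locally of finite type, and flat over $B$. If $B$ is a point, then near $(C,\varphi)$ it is smooth-locally the product of a smooth variety and of the varieties
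\[ \Bigl\{\textstyle\prod_{e\in N_\nu(C)}u_e=0\Bigr\}\subset\mathbb A^{N_\nu(C)}, \]
one for each node $\nu$ of $\Sigma$. Here $u_e=0$ is the locus where the node $e$ persists.
\end{lemma}
\begin{proof}
\'Etale locally on $B$, add sections to make $\Sigma$ a stable $n$-pointed curve. Choose them at points over which the given $\varphi$ is an isomorphism, so that they lift uniquely to $C$. Then $\varphi$ is the stabilization map. A neighbourhood of $(C,\varphi)$ is therefore open in $B\times_{\Mbar_{0,n}}\fM_{0,n}$, where $\fM_{0,n}$ is the stack of prestable curves.

The stack $\fM_{0,n}$ has a smooth cover by the varieties $\Mbar_{0,n+r}$, on which stabilization becomes the forgetful map to $\Mbar_{0,n}$. This map is a composition of universal curves, so it is flat. In suitable local coordinates, each universal curve is either a projection or replaces the smoothing parameter of one node by the product of two. Hence the smoothing parameter of $\nu$ pulls back to $\prod_{e\in N_\nu(C)}u_e$, and the remaining coordinates pull back to independent coordinates.
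\end{proof}

Let $\pi:\cC\to\fM(\Sigma)$ be the universal curve, and consider the derived stack of maps $f$ from its fibres to $X$. Let $M(\Sigma)=\coprod_\beta M_\beta(\Sigma)$ be the open substack where $(f,\varphi):C\to X\times\Sigma$ is a stable map; here $\beta=f_*[C]$. It is a derived Deligne--Mumford stack, quasi-smooth over $\fM(\Sigma)$ with relative tangent complex $R\pi_*f^*T_X$. Each evaluation map $M_\beta(\Sigma)\to X\times B$ is proper, because $X$ is projective over an affine variety. It thus sends perfect complexes to bounded coherent complexes, which are perfect since $X\times B$ is smooth.

The stacks $\Mbar_{0,n}(X,\beta)$ carry the analogous derived structure. The class of its structure sheaf is the virtual structure sheaf of \cite{Lee}; see \cite{STV,MR}. Define the linear operator
\[ G(a)=a+\sum_{\beta\ne0}Q^\beta\,\ev_{1*}\ev_2^*a, \]
using $\Mbar_{0,2}(X,\beta)$. It is invertible. For projective $X$, the quantum K metric is $(a,b)=\chi(X,G(a)\cdot b)$.

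\subsection{Determinant line bundles}
Let $L$ be a $T$-equivariant line bundle on $X$. Over the smooth locus $\Sigma^{\rm sm}$ of $\Sigma\to B$, the universal map $\varphi$ to $M(\Sigma)\times_B\Sigma$ is proper and of finite Tor dimension. Therefore $R\varphi_*f^*L$ is perfect on $M(\Sigma)\times_B\Sigma^{\rm sm}$, and it has a determinant $\cL$; see \cite{STV}. For a section $t$ of $\Sigma^{\rm sm}$ we put
\[ \cP_{L,t}=t^*\cL=t^*\det R\varphi_*f^*L. \]
We regard this as a line bundle on $M(\Sigma)$ placed in degree zero. It depends only on the restriction of $f$ to the preimage of a neighbourhood of $t$. We call $t$ a \emph{light point}. Light points do not enter the definition of $M(\Sigma)$, and they may meet each other and the marked points.

\subsection{Invariants of decorated curves}
A \emph{decorated family} is a family $\Sigma\to B$ as above with the following data:
\begin{itemize}
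\item one marked section is declared to be the \emph{output};
\item every other marked section $p_i$ is labelled by a series $A_i$;
\item finitely many light points $t_j$ are given, labelled by line bundles $L_j$.
\end{itemize}
An action of $\Gamma$ on it is an action on $\Sigma$ over $B$ that fixes the output, together with compatible actions on the index sets and on the labels. In our applications, either $\Gamma$ fixes a point, or $\Gamma=\mu_k$ cyclically permutes $k$ points with equal labels. At a fixed marked point the label may be any $\Gamma$-equivariant series. The series
\[ \cF_\Sigma=\bigotimes_i\ev_i^*A_i\otimes\bigotimes_j\cP_{L_j,t_j} \]
on $M(\Sigma)$ is then $T\times\Gamma$-equivariant. Define a series on $X\times B$ by
\[ Z(\Sigma)=\bigoplus_\beta Q^\beta\,(\ev_{\rm out})_*\bigl(\cF_\Sigma|_{M_\beta(\Sigma)}\bigr). \]
When $B$ is a point, set
\[ \langle\Sigma\rangle=G^{-1}[Z(\Sigma)]\in\cH_\Gamma. \]

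For example, let $\Sigma=\bP^1$ have an output and two further marked points, with labels of classes $a$ and $b$. Then $M_\beta(\Sigma)=\Mbar_{0,3}(X,\beta)$, and
\begin{equation}\label{E:product} \langle\Sigma\rangle=a\star b \end{equation}
is the definition of the small quantum product. The product is commutative, and $1\star b=b$ by the axiom for forgetting a marked point \cite{Lee}. Its associativity is also the case $k=1$ of Proposition~\ref{prop:cyclic}(a) below.

\begin{prop}\label{prop:deform}
In a decorated family with an action of $\Gamma$, the element $\langle\Sigma_s\rangle\in\cH_\Gamma$ is independent of $s\in B$.
\end{prop}
\begin{proof}
Since $\fM(\Sigma)$ is flat over $B$, the derived fibre of $M(\Sigma)$ at $s$ is $M(\Sigma_s)$. By base change, $Z(\Sigma_s)$ is the restriction of $Z(\Sigma)$ to $X\times\{s\}$. As $B$ is open in $\mathbb A^1$, every class in $\K_{T\times\Gamma}(X\times B)$ is pulled back from $X$.
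\end{proof}

Now let $\Sigma$ be a single decorated curve with a $\Gamma$-action. Let $\Sigma_0$ be the component containing the output, and let $N$ be the set of nodes on it. Regard the branch $\Sigma_\nu$ attached at $\nu\in N$ as a decorated curve with output $\nu$.

\begin{prop}\label{prop:glue}
There are series $E_\nu$, constructed functorially from the decorated curves $\Sigma_\nu$, such that:
\begin{enumerate}[label=(\alph*)]
\item $[E_\nu]=\langle\Sigma_\nu\rangle$, equivariantly for the stabilizer of $\nu$ in $\Gamma$;
\item $\langle\Sigma\rangle=\langle\Sigma_0'\rangle$ in $\cH_\Gamma$, where $\Sigma_0'$ is obtained from $\Sigma_0$ by marking each $\nu\in N$ and labelling it by $E_\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Order each set $N_\nu(C)$ by the distance from the component of $C$ corresponding to $\Sigma_0$. For $m\ge0$, let $\fM_\nu^m$ parametrize objects of $\fM(\Sigma)$ together with a subset of $m+1$ nodes in $N_\nu(C)$. The forgetful map $\iota:\fM^m_\nu\to\fM(\Sigma)$ is finite. Alternating sums of pull-backs define a complex
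\[ \cK_\nu=\bigl[\iota_*\cO_{\fM_\nu^0}\to\iota_*\cO_{\fM_\nu^1}\to\iota_*\cO_{\fM_\nu^2}\to\cdots\bigr] \]
in degrees $m\ge0$, bounded on every quasi-compact open substack.

In the coordinates of Lemma~\ref{lemma:local}, $\cK_\nu$ is the Mayer--Vietoris complex of a union of coordinate hyperplanes. It resolves the structure sheaf, since for each monomial that is nonzero on this union it is the cochain complex of a simplex. Different nodes $\nu$ involve disjoint sets of coordinates. Hence
\[ \cO_{\fM(\Sigma)}\longrightarrow\cK=\bigotimes_{\nu\in N}\cK_\nu \]
is a quasi-isomorphism. The group $\Gamma$ preserves $\Sigma_0$, and so it preserves the orderings. The map is therefore $\Gamma$-equivariant, where $\Gamma$ permutes the tensor factors with the Koszul sign rule.

The term of $\cK$ of multidegree $(m_\nu)$ is the push-forward of the structure sheaf of the fibre product of the stacks $\fM_\nu^{m_\nu}$. Cutting $C$ at the chosen nodes identifies this fibre product with
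\[ \fM(\Sigma'_0)\times\prod_{\nu\in N}\bigl((\fM_{0,2})^{m_\nu}\times\fM(\Sigma_\nu)\bigr). \]
Indeed, in the charts of Lemma~\ref{lemma:local} this is the compatibility of stabilization with gluing. Derived mapping stacks turn the gluing of curves into fibre products over $X$. A map is stable exactly when its restrictions to the pieces are stable, and this forces every two-pointed piece contracted by $\varphi$ to have nonzero degree.

Accordingly, put $M_+=\coprod_{\beta\ne0}\Mbar_{0,2}(X,\beta)$ and
\[ Y_\nu=\coprod_{m\ge0}\underbrace{M_+\times_X\dots\times_XM_+}_{m}\times_XM(\Sigma_\nu). \]
Let $e_\nu:Y_\nu\to X$ be the evaluation at the free end of the chain. Let $\cG_\nu$ be the series on $Y_\nu$ equal to the pull-back of $\cF_{\Sigma_\nu}[-m]$ on the $m$-th piece. Define $E_\nu=e_{\nu*}\cG_\nu$, weighting each component by $Q$ raised to its total curve class. Only finitely many $m$ contribute to a given power of $Q$. By base change,
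\[ [E_\nu]=\sum_{m\ge0}(-1)^m(G-\id)^m[Z(\Sigma_\nu)]=\langle\Sigma_\nu\rangle, \]
which is (a).

For (b), pull $\cK$ back to $M(\Sigma)$, tensor it with $\cF_\Sigma$, and filter by the degree in $\cK$. After cutting, the line bundle at a light point is pulled back from the factor $M(\Sigma_0')$ or $M(\Sigma_\nu)$ to which that point belongs, because light points avoid the nodes. Thus each coefficient of $Z(\Sigma)$ has a finite equivariant filtration, and the associated graded series is the push-forward to $X$ of
\[ \cF_{\Sigma_0}\otimes\bigotimes_{\nu\in N}\cG_\nu\qquad\text{from}\qquad M(\Sigma'_0)\times_{X^N}\prod_{\nu\in N}Y_\nu. \]
Here $\cF_{\Sigma_0}$ collects the original insertions on $\Sigma_0$. The shifts $[-m]$ in the $\cG_\nu$ account for the Koszul signs in the action of $\Gamma$ on $\cK$. Push forward first to $M(\Sigma_0')$. By base change and the K\"unneth formula, which are compatible with permutations of factors, we obtain $\cF_{\Sigma_0}\otimes\bigotimes_\nu\ev_\nu^*E_\nu=\cF_{\Sigma'_0}$. Hence $[Z(\Sigma)]=[Z(\Sigma_0')]$.
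\end{proof}

\section{Two degenerations of the projective line}\label{sec:degenerations}
We now apply \S\ref{sec:moduli} to a chain of two lines and to a comb. The identities in the next two sections follow from these two cases.

A \emph{decoration} $D$ of $\bP^1$ consists of finitely many $\Gamma$-orbits of marked points in $\C^*$ and of light points in $\bP^1$. The orbits are finite, and the labels are constant on each orbit. We write $D_1+D_2$ for the union of two decorations with disjoint marked points. Take $\infty$ as the output, add a marked point at $0$ with a label of class $b$, and set
\[ W(D)(b)=\langle\bP^1\rangle. \]
This defines a $\Rep(T\times\Gamma)[[Q]]$-linear endomorphism $W(D)$ of $\cH_\Gamma$. Rescaling all points of $D$ by a common factor does not change $W(D)$. We have $M_0(\bP^1)=X$, and $\cP_{L,t}=L$ on this component. So modulo $Q$, the operator $W(D)$ is multiplication by the tensor product of all the labels of $D$.

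For $\Gamma=\mu_k$ and a series $A$, let $h(A)$ be the orbit $\mu_k\subset\C^*$ of marked points labelled by $A$. The operator $W(h(A))$ depends only on the equivariant class of $A^{\boxtimes k}$. By Lemma~\ref{lemma:power}(a) it therefore depends only on $a=[A]$. We define the \emph{quantum cyclic power} and the \emph{quantum Adams operation} by
\begin{equation}\label{E:defPsi}
P^k_a=W(h(A)),\qquad\Psi^k_a=P^k_a\big|_{q=\zeta}.
\end{equation}

\begin{prop}\label{prop:chain}
Let $D_1$ and $D_2$ be decorations with disjoint marked points. Assume that $D_1$ has no light point at $\infty$ and $D_2$ has no light point at $0$. Then
\[ W(D_1+D_2)=W(D_2)\circ W(D_1). \]
In particular, $W(\emptyset)=\id$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the closure of $\{z=sy\}$ in $\bP^1_y\times\bP^1_z\times\mathbb A^1_s$, with $\Gamma$ scaling $y$ and $z$. A point $c\ne\infty$ defines the section $(y,z)=(c,sc)$. Use these sections for the points of $D_1$ and for the marked point $0$. A point $c\ne0$ defines the section $(y,z)=(c/s,c)$. Use these for the points of $D_2$ and for the output. Remove the finitely many values of $s$ at which marked sections meet; these do not include $0$ or $1$.

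The fibre at $s=1$ computes $W(D_1+D_2)(b)$. The fibre at $s=0$ is the union of the line $z=0$, which carries $b$ and $D_1$, and the line $y=\infty$, which carries $D_2$ and the output. The point $\infty$ of the first line is glued to the point $0$ of the second. By Proposition~\ref{prop:glue}, its invariant is $W(D_2)(W(D_1)(b))$. Now apply Proposition~\ref{prop:deform}.

Finally, $W(\emptyset)$ is idempotent by what we just proved. It is invertible because it is the identity modulo $Q$.
\end{proof}

Let $\Theta$ be a decorated $\bP^1$ with coordinate $w$ and no group action. Assume that its output is $\infty$ and that all its other points lie in $\C$. For $s\in\C^*$, let $D_s$ be the $\mu_k$-decoration with a point at $\xi(1+sw)$ for each $\xi\in\mu_k$ and each point $w\ne\infty$ of $\Theta$, of the same kind and with the same label as $w$. We exclude the finitely many $s$ for which two marked points of $D_s$ coincide or one of them is $0$.

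\begin{prop}\label{prop:comb}
We have $W(D_s)=P^k_{\langle\Theta\rangle}$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the blow-up of $\bP^1_z\times\mathbb A^1_s$ at the points $(\xi,0)$ for $\xi\in\mu_k$, with the fibres over the excluded values of $s$ removed. Decorate it by the sections $0$ and $\infty$ and by the proper transforms of the sections $z=\xi(1+sw)$. The fibre at $s\ne0$ computes $W(D_s)$.

The fibre at $s=0$ is a line with one tooth attached at each $\xi\in\mu_k$. The coordinate $w=(\xi^{-1}z-1)/s$ identifies the tooth at $\xi$ with $\Theta$, and its node with $w=\infty$. The group $\mu_k$ permutes the teeth and respects these identifications. By Proposition~\ref{prop:glue}, this fibre computes $W(h(E))$ for a series $E$ with $[E]=\langle\Theta\rangle$. Proposition~\ref{prop:deform} completes the proof.
\end{proof}

\section{Quantum Adams operations}\label{sec:adams}
Here we prove parts (a)--(c) of Theorem~\ref{thm:adams}. The multiplicative statements already hold before specializing $q$.

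\begin{prop}\label{prop:cyclic}
(a) On $\cH_{\mu_k}$ we have $P^k_{a\star b}=P^k_a\circ P^k_b$ and $P^k_1=\id$.

(b) If $l$ divides $k$, then $P^k_a\equiv(P^l_a)^{k/l}$ modulo $q^l-1$.
\end{prop}
\begin{proof}
Let $\Theta$ have marked points $w=0,1$ with labels of classes $a,b$. Then $\langle\Theta\rangle=a\star b$ by \eqref{E:product}, and $D_s$ consists of the two orbits $\mu_k$ and $(1+s)\mu_k$. Proposition~\ref{prop:comb} gives $W(D_s)=P^k_{a\star b}$, while Proposition~\ref{prop:chain} gives $W(D_s)=P^k_aP^k_b$. It follows that $P^k_1$ is idempotent. It is the identity modulo $Q$, hence it is the identity.

For (b), restrict the action to $\mu_l$. The decoration $h(A)$ becomes a union of $k/l$ orbits of $\mu_l$, each labelled by $A$, and Proposition~\ref{prop:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adams}(a)--(c)]
Part (a) follows from Lemma~\ref{lemma:power}(c) and \eqref{E:product}.

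To compute $P^k_a(b)$ we pull $A^{\boxtimes k}$ back to $M(\bP^1)$, tensor with $\ev_0^*b$, push forward to $X$, and apply $G^{-1}$. These steps take a series induced from a proper subgroup of $\mu_k$ to a class induced from that subgroup, and such a class vanishes at $q=\zeta$. By Lemma~\ref{lemma:power}(b), $\Psi^k_a$ is therefore additive in $a$, also for infinite sums in $Q$. For a character $t$ of $T$ we have $(tQ^\beta A)^{\boxtimes k}=t^kQ^{k\beta}A^{\boxtimes k}$, which gives $\Psi^k_{ca}=\psi^k(c)\Psi^k_a$. The rest of (b) is Proposition~\ref{prop:cyclic}(a).

For (c), the operator $P^p_a$ equals $\Psi^p_a$ at $q=\zeta$. By Proposition~\ref{prop:cyclic}(b) it equals $(a\star)^p$ at $q=1$. The two specializations agree over $\Z[q]/(p,q-1)=\Z[\zeta]/(1-\zeta)$.
\end{proof}

\section{The $q$-difference connection and its $p$-curvature}\label{sec:pcurv}
Let $\ell_0(L)$ and $\ell_\infty(L)$ be the decorations consisting of one light point, at $0$ and at $\infty$ respectively, labelled by $L$. For $\Gamma=\C^*$ we define
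\begin{equation}\label{E:defA}
\cA_L=W(\ell_0(L))\circ\sigma_L.
\end{equation}
This operator acts on $\cH_{\C^*}=\K_T(X)[q^{\pm1}][[Q]]$, and hence on every $\cH_{\mu_k}$. We check in Proposition~\ref{prop:S} that it agrees with \eqref{E:connection}. The following statement gives Theorem~\ref{thm:adams}(d) and Theorem~\ref{thm:pcurv} on setting $q=\zeta$.

\begin{thm}\label{thm:cyclic}
The following equalities hold on $\cH_{\mu_k}$:
\[ \cA_L\circ P^k_a=P^k_a\circ\cA_L,\qquad\cA_L^k=P^k_{\hL}. \]
\end{thm}

\subsection{Moving a light point}
\begin{lemma}\label{lemma:shift}
If $D$ has no light point at $\infty$, then
\[ \cA_L\circ W(D)=W(D+\ell_0(L))\circ\sigma_L. \]
\end{lemma}
\begin{proof}
Put $d=L\cdot\beta$. At a point of $M_\beta(\bP^1)$, the complex $R\varphi_*f^*L$ on $\bP^1$ has rank one and Euler characteristic $\chi(C,f^*L)=d+1$. Thus $\cL$ has degree $d$ on the fibres of $M_\beta(\bP^1)\times\bP^1\to M_\beta(\bP^1)$. It follows that $\cL(-d[\infty])$ is equivariantly isomorphic to the pull-back of its direct image, and so its restrictions to $0$ and $\infty$ agree. The cotangent line at $\infty$ has character $q^{-1}$, so this says that
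\[ \cP_{L,\infty}\cong q^{L\cdot\beta}\,\cP_{L,0}\qquad\text{on }M_\beta(\bP^1). \]
We claim that consequently
\begin{equation}\label{E:0infty}
W(D+\ell_\infty(L))=\sigma_L^{-1}\,W(D+\ell_0(L))\,\sigma_L.
\end{equation}
Consider a term in which the stable map has class $\beta$ and the labels contribute $Q^\gamma$. Passing from $\ell_0$ to $\ell_\infty$ multiplies it by $q^{L\cdot\beta}$, whereas the conjugation multiplies it by $q^{L\cdot(\beta+\gamma)}$. The factor $q^{L\cdot\gamma}$ has no effect, by Lemma~\ref{lemma:power}(d) applied to each orbit of marked points. This proves \eqref{E:0infty}.

By Proposition~\ref{prop:chain}, the left side of \eqref{E:0infty} is $W(\ell_\infty(L))\,W(D)$. By \eqref{E:0infty} for the empty decoration, $W(\ell_\infty(L))=\sigma_L^{-1}\cA_L$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Take $D=h(A)$ in Lemma~\ref{lemma:shift}. Proposition~\ref{prop:chain} gives $W(D+\ell_0(L))=P^k_a\,W(\ell_0(L))$, and the first equality follows.

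Lemma~\ref{lemma:shift} and induction on $m$ give $\cA_L^m=W(m\,\ell_0(L))\,\sigma_L^m$. Since $\sigma_L^k=\id$ on $\cH_{\mu_k}$,
\[ \cA_L^k=W(k\,\ell_0(L)). \]
Now consider the constant family $\bP^1\times\mathbb A^1_s$ with light points $s\xi$ for $\xi\in\mu_k$, all labelled by $L$. At $s=0$ the insertion is $\cP_{L,0}^{\otimes k}$. Permuting the factors of a tensor power of a line bundle is the identity, so this fibre computes $W(k\,\ell_0(L))$. At $s=1$ we obtain the decoration $D'$ consisting of the orbit $\mu_k$ of light points. Proposition~\ref{prop:deform} gives $\cA_L^k=W(D')$.

Finally, let $\Theta$ be the line with output $\infty$, no other marked point, and one light point $w=0$ labelled by $L$. Put $\theta=\langle\Theta\rangle$; it does not depend on $k$. For this $\Theta$ we have $D_s=D'$, so Proposition~\ref{prop:comb} yields $\cA_L^k=P^k_\theta$. For $k=1$ this reads $\cA_L|_{q=1}=\theta\star$. Applying both sides to $1$ shows that $\theta=\hL$.
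\end{proof}

\subsection{Comparison with the fundamental solution}
The next argument is the usual localization on a graph space, as in \cite{GL}.

\begin{prop}\label{prop:S}
Tensor with $\Q$, and invert $1-q^mt$ for all $m\ge1$ and all characters $t$ of $T$. Then the operator \eqref{E:defA} equals $S^{-1}\circ L\,\sigma_L\circ S$.
\end{prop}
\begin{proof}
Apply virtual localization \cite{KiSa} for $\C^*$ to $M_\beta(\bP^1)$, with marked points $0$ and $\infty$. At a fixed point, $f$ is constant on the parametrized component. The rest of $C$ consists of curves $C_0$ and $C_\infty$ over $0$ and $\infty$, of classes $\beta_0$ and $\beta_\infty$ with sum $\beta$. The corresponding fixed locus, with its virtual structure, is
\[ \Mbar_{0,2}(X,\beta_0)\times_X\Mbar_{0,2}(X,\beta_\infty). \]
Here the first marked points are the nodes, and a factor of degree zero means $X$. The virtual normal bundle is the sum of the lines that smooth the nodes; the nodes cannot move, because the marked points must lie over $0$ and $\infty$. Its dual has a summand $q\bL_1$ from the first factor if $\beta_0\ne0$, and a summand $q^{-1}\bL_1$ from the second if $\beta_\infty\ne0$.

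We compute $\cL$ on this locus. Restriction to the parametrized component gives a map $R\varphi_*f^*L\to\ev_1^*L\boxtimes\cO_{\bP^1}$ with fibre $(V_0\boxtimes\cO_0)\oplus(V_\infty\boxtimes\cO_\infty)$. Here $V_0$ is the cohomology of $f^*L|_{C_0}(-\text{node})$. It is perfect of rank $L\cdot\beta_0$, with trivial $\C^*$-action, and similarly for $V_\infty$. Hence
\[ \cL=\ev_1^*L\boxtimes\cO\bigl((L\cdot\beta_0)[0]+(L\cdot\beta_\infty)[\infty]\bigr),\qquad
\cP_{L,0}=q^{-L\cdot\beta_0}\,\ev_1^*L. \]
Put $S'(a)=a+\sum_{\beta\ne0}Q^\beta\ev_{2*}\bigl(\ev_1^*a/(1-q^{-1}\bL_1)\bigr)$. The localization formula gives
\[ G\,W(\emptyset)=S'S,\qquad G\,W(\ell_0(L))=S'\,L\,\sigma_LS\sigma_L^{-1}. \]
Since $W(\emptyset)=\id$, the first equality gives $G^{-1}S'=S^{-1}$. The second then gives the claim.
\end{proof}

\begin{cor}\label{cor:mult}
We have $\widehat{L\otimes L'}=\hL\star\widehat{L'}$ in $(\K_T(X)\otimes\Q)[[Q]]$.
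\end{cor}
\begin{proof}
The elements $1-q^mt$ act injectively on $(\K_T(X)\otimes\Q)[q^{\pm1}]$. Proposition~\ref{prop:S} thus shows that $\cA_{L\otimes L'}=\cA_L\cA_{L'}$ with rational coefficients. Set $q=1$ and use Theorem~\ref{thm:cyclic} for $k=1$.
\end{proof}

\section{The spectrum of the $p$-curvature}\label{sec:spectrum}
We prove a stronger form of Theorem~\ref{thm:spectrum}, in which one operator conjugates all the $\Psi^k_a$ at once.

Put $V=\K(X^T)$. By the localization theorem \cite{Th}, restriction is a ring isomorphism $\K_T(X)\otimes_{\Rep(T)}R\cong V\otimes R$. It commutes with $\psi^k$. By Theorem~\ref{thm:adams}(b), the definition of $\Psi^k_a$ extends to all $a\in(V\otimes R)[[Q]]$. Let $R'=R[\zeta]$ if $X^T$ is finite, and $R'=R[\zeta,1/k]$ otherwise.

For $a\in(V\otimes R)[[Q]]$, let $a^{(k)}$ be the result of applying $\psi^k$ to $R$ and to $Q$, but not to $V$. The \emph{Frobenius twist} of a linear operator $U$ is the linear operator with $U^{(k)}(v)=(Uv)^{(k)}$ for $v\in V$.

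\begin{thm}\label{thm:conjugate}
Let $F_k$ be the $R'[[Q]]$-linear endomorphism of $(V\otimes R')[[Q]]$ with $F_k(v)=\Psi^k_v(1)$ for $v\in V$. Then $F_k$ is invertible, and for all $a$,
\[ \Psi^k_a=F_k\circ(a\star)^{(k)}\circ F_k^{-1}. \]
If $X$ is projective and $T$ is trivial, the same holds with $\K_{\rm num}(X)$ in place of $V$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:adams}(b) shows that $F_k(b^{(k)})=\Psi^k_b(1)$ for all $b$. For $v\in V$ it then gives
\[ \Psi^k_a(F_k(v))=\Psi^k_{a\star v}(1)=F_k\bigl((a\star v)^{(k)}\bigr). \]
Modulo $Q$, the map $F_k$ is $\psi^k\otimes\id$ on $V\otimes R'$. If $X^T$ is finite, this is the identity. In general, the $\gamma$-filtration of $V$ is finite and $\psi^k$ acts on its $i$-th quotient by $k^i$; see \cite{FL}. Thus $F_k$ is bijective modulo $Q$, and therefore bijective.

For the last statement we check that everything descends to $\K_{\rm num}(X)$. The coefficients of $G$, $a\star$ and $\Psi^k_a$ are correspondences given by classes on $X\times X$. They have transposes for the pairing $\chi$, so they preserve numerical triviality. So does $\psi^k$, since the Chern character identifies $\K_{\rm num}(X)\otimes\Q$ with the graded ring of rational cycles modulo numerical equivalence.

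It remains to show that $\Psi^k_a$ acts by zero on numerical classes when $a=[A]\in\K(X)$ is numerically trivial. Take $b,c\in\K(X)$, and let $\kappa_\beta\in\K_{\mu_k}(X^k)$ be the push-forward of $\ev_0^*b\cdot\ev_\infty^*c$ from $M_\beta(\bP^1)$ under the evaluations at $\mu_k$. The coefficient of $Q^\beta$ in $\chi(X,c\cdot G\Psi^k_a(b))$ is the trace of a generator of $\mu_k$ on $\chi(X^k,\kappa_\beta\cdot[A^{\boxtimes k}])$. The fixed locus of this generator is the diagonal. By the Lefschetz formula \cite{Th} and Lemma~\ref{lemma:power}(c), the trace is $\chi(X,\kappa'_\beta\cdot\psi^k(a))$ for some $\kappa'_\beta\in\K(X)\otimes\C$. This vanishes. As $G$ is invertible on numerical classes, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Theorems~\ref{thm:pcurv} and~\ref{thm:conjugate}, the $p$-curvature is conjugate to $(\hL\star)^{(k)}$. This is (a).

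If $X^T$ is finite, the idempotents of $V\otimes R=\prod_xR$ lift uniquely to the complete ring $((V\otimes R)[[Q]],\star)$, and the lifts form a basis. In this basis every operator $a\star$ is diagonal, with entries $\chi_x(a)\in R[[Q]]$ congruent to $a|_x$ modulo $Q$. By definition $\lambda_{L,x}=\chi_x(\hL)$. The operators $(a\star)^{(k)}$ are then simultaneously diagonalizable with eigenvalues $\psi^k(\chi_x(a))$, and so are the $\Psi^k_a$. This proves (b).
\end{proof}

\section{Integrality of quantum line bundles}\label{sec:integrality}
To prove Theorem~\ref{thm:integrality} we extract a connection of rank one from $\cA_L$, and compute its $p$-curvature by Theorem~\ref{thm:conjugate}. The divisibility statement then comes from Lemma~\ref{lemma:div} in the appendix. We use the notation $R_k=R[q]/(q^k-1)$ and the plethystic exponential $\Exp$ recalled there.

\begin{proof}[Proof of Theorem~\ref{thm:integrality}]
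In case (a), where $R=\Z$, let $\lambda_L$ be the determinant in the statement. In case (b), let $\lambda_L=\lambda_{L,x}/L|_x$. In both cases $\lambda_L$ has constant term $1$; in (a) this holds because multiplication by $L$ is unipotent. For each $k$ we will construct $\alpha\in R_k[[Q]]$ with constant term $1$ such that
\begin{equation}\label{E:norm}
\prod_{j=0}^{k-1}\sigma_L^j(\alpha)\Big|_{q=\zeta_l}=\psi^l(\lambda_L)^{k/l}\qquad\text{for every }l\mid k.
\end{equation}

\emph{Case (a).} Let $\alpha$ be the determinant of $W(\ell_0(L))$ on numerical K theory. By \eqref{E:defA}, the product in \eqref{E:norm} is the determinant of $\cA_L^k$. At $q=\zeta_l$ we have $\cA_L^k=(\Psi^l_{\hL})^{k/l}$, and Theorem~\ref{thm:conjugate} gives \eqref{E:norm}.

\emph{Case (b).} Let $a=[\cO_x]$. Its restriction to $x$ is a product of factors $1-t$ with $t\ne1$, hence a unit in $R$. Its restrictions to the other fixed points vanish. Consider $P^k_a$ on the free $R_k[[Q]]$-module $\cN=(V\otimes R_k)[[Q]]$. Modulo $Q$ it is diagonal, and its only nonzero entry $u\in R_k$ is at $x$. By Proposition~\ref{prop:cyclic}(b), the value of $u$ at $q=\zeta_l$ is the unit $\psi^l(a|_x)^{k/l}$. Every maximal ideal of $R_k$ contains a cyclotomic factor of $q^k-1$, so $u$ is a unit.

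Hensel's lemma, applied to the characteristic polynomial of $P^k_a$, now gives a decomposition $\cN=\cN_x\oplus\cN'$. Here $\cN_x$ is free of rank one, and $P^k_a$ is invertible on $\cN_x$ and topologically nilpotent on $\cN'$. Thus $\cN_x=\bigcap_n(P^k_a)^n(\cN)$. By Theorem~\ref{thm:cyclic}, $\cA_L$ preserves $\cN_x$. Choose a generator $v$ of $\cN_x$ and write $\cA_L(v)=L|_x\,\alpha\,v$. Then $\alpha$ has constant term $1$, and
\[ \cA_L^k(v)=(L|_x)^k\prod_{j=0}^{k-1}\sigma_L^j(\alpha)\;v. \]
At $q=\zeta_l$, the operators $P^k_a=(\Psi^l_a)^{k/l}$ and $\cA^k_L=(\Psi^l_{\hL})^{k/l}$ are simultaneously diagonalizable. Their eigenvalues at $y\in X^T$ are $\psi^l(\chi_y(a))^{k/l}$ and $\psi^l(\lambda_{L,y})^{k/l}$. The first of these vanishes modulo $Q$ for $y\ne x$, so $v$ specializes to a generator of the eigenline for $x$. This proves \eqref{E:norm}.

In both cases, write $\lambda_L=\Exp(\sum_{\beta\ne0}g_{L,\beta}Q^\beta)$. By \eqref{E:norm} and Lemma~\ref{lemma:div}, $g_{L,\beta}\in(L\cdot\beta)R$. In particular $g_{L,\beta}=0$ if $L\cdot\beta=0$. By Corollary~\ref{cor:mult}, $g_{L,\beta}$ is additive in $L$. Put $\Omega_\beta=g_{H,\beta}/(H\cdot\beta)\in R$. The line bundle $L^{H\cdot\beta}\otimes H^{-L\cdot\beta}$ has degree zero on $\beta$, so $g_{L,\beta}=(L\cdot\beta)\,\Omega_\beta$ for all $L$. Therefore
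\[ \log\lambda_L=\sum_{\beta\ne0}\sum_{n\ge1}\frac{L\cdot\beta}{n}\,\psi^n(\Omega_\beta)\,Q^{n\beta}. \]
This is (b), and it is (a) with $n_\beta=-\Omega_\beta$.
\end{proof}

\section{Examples: Projective spaces}\label{sec:examples}
For $X=\bP^{n-1}$ with $n\ge2$, the results can be checked by hand. Let $L=\cO(-1)$, so that $\sigma_L(Q)=qQ$, and write $\cA=\cA_L$. Let $t_1,\dots,t_n$ be the weights of $L$ at the fixed points. The formula for the $J$-function \cite{GL} reads
\[ S(1)=\sum_{d\ge0}\frac{Q^d}{\prod_{r=1}^d\prod_{i=1}^n(1-q^rL/t_i)}. \]
It implies that $\prod_i(1-\cA/t_i)(1)=Q$. At $q=1$ this is the relation $\prod_i(1-\hL/t_i)=Q$ in $\QK_T(X)$.

\subsection{The $p$-curvature}
Using $Q\cA=q^{-1}\cA Q$ repeatedly, we find
\[ Q^k=\prod_{j=0}^{k-1}\prod_{i=1}^n(1-q^{-j}\cA/t_i)(1). \]
At $q=\zeta$ the right side is $\prod_i(1-\cA^k/t_i^k)(1)$. Both $Q^k$ and $\cA^k$ then commute with $\cA$, and the vectors $\cA^j(1)$ span $\cH_\zeta$. Hence
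\[ \prod_{i=1}^n(1-\cA^k/t_i^k)=Q^k\qquad\text{on }\cH_\zeta. \]
This is the image of the quantum K relation under $a\mapsto\Psi^k_a$, as Theorem~\ref{thm:pcurv} predicts.

The coefficients of $S^{-1}$ and of $L\sigma_LS(1)$ are regular at $q=0$ and $q=\infty$. At $q=\infty$ these series tend to $\id$ and to $L$. Since the coefficients of $\cA(1)$ are Laurent polynomials, it follows that $\cA(1)=L=\hL$. For $\bP^1$ with trivial torus we obtain
\[ \Psi^2_L(1)=\cA^2(1)=2L-1+Q=\psi^2(L)+Q. \]
So the operator $\Psi^k_a$ need not be a series in $Q^k$, although its characteristic polynomial is.

\subsection{Integrality}
For trivial $T$, the relation $(1-\hL)^{\star n}=Q$ gives $\det(\hL\star)=1-Q$. Thus $n_1=-1$ and $n_d=0$ for $d>1$.

For $\bP^1$ with its torus action, let $x$ be the first fixed point, and put $t=t_1/t_2$ and $y=\lambda_{L,x}/t_1$. Then $(1-y)(1-ty)=Q$, and
\[ y=\Exp\Bigl(-\frac{Q}{1-t}+\frac{2t^2\,Q^2}{(1-t)^2(1-t^2)}+\cdots\Bigr). \]
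The factor $2$ is the first instance of the divisibility in Theorem~\ref{thm:integrality}(b). We get $\Omega_{x,1}=1/(1-t)$ and $\Omega_{x,2}=-t^2/\bigl((1-t)^2(1-t^2)\bigr)$.

\appendix
\section{Plethystic exponentials}\label{app:exp}
This appendix contains the algebraic lemma used in \S\ref{sec:integrality}. Extend $\psi^n$ from $R$ to $R_k=R[q]/(q^k-1)$ by $\psi^n(q)=q^n$. The ring $R_k$ is torsion free, we have $\psi^m\psi^n=\psi^{mn}$, and $\psi^p(r)\equiv r^p$ modulo $p$ for every prime $p$. Hence $R_k$ is a $\lambda$-ring \cite{Wi}. For $f\in R_k[[Q]]$ without constant term, the series
\[ \Exp(f)=\exp\Bigl(\sum_{n\ge1}\frac{\psi^n(f)}{n}\Bigr) \]
therefore has coefficients in $R_k$. We have $\Exp(rQ^\beta)=1+rQ^\beta+\cdots$. By induction on $H\cdot\beta$, the map $\Exp$ is thus an isomorphism from the additive group of series without constant term to the multiplicative group of series with constant term $1$. It commutes with $\sigma_L$, because every $\psi^n$ does.

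\begin{lemma}\label{lemma:div}
Let $\lambda_L=\Exp(g)$ with $g=\sum_{\beta\ne0}g_\beta Q^\beta\in R[[Q]]$. Suppose that for every $k\ge1$ there is $\alpha\in R_k[[Q]]$ with constant term $1$ satisfying \eqref{E:norm}. Then $g_\beta\in(L\cdot\beta)R$ for all $\beta$.
\end{lemma}
\begin{proof}
Put $[k]_q=1+q+\dots+q^{k-1}$, and let $l\mid k$. At $q=\zeta_l$, the element $[k]_{q^n}$ equals $k$ if $l\mid n$, and $0$ otherwise. Hence
\[ \Exp([k]_q\,g)\big|_{q=\zeta_l}=\exp\Bigl(\sum_{m\ge1}\frac{k}{lm}\,\psi^{lm}(g)\Bigr)=\psi^l(\lambda_L)^{k/l}. \]
The map $R_k\to\prod_{l\mid k}R[\zeta_l]$ is injective, so \eqref{E:norm} says that $\prod_j\sigma_L^j(\alpha)=\Exp([k]_q\,g)$. Write $\alpha=\Exp(\sum f_\beta Q^\beta)$ and $d=L\cdot\beta$. Since $\Exp$ is injective,
\[ \bigl(1+q^{-d}+\dots+q^{-(k-1)d}\bigr)f_\beta=[k]_q\,g_\beta\qquad\text{in }R_k. \]
If $k$ divides $d$, the left side is $kf_\beta$. Comparing coefficients in the $R$-basis $1,q,\dots,q^{k-1}$ then gives $g_\beta\in kR$. If $d\ne0$, take $k=|d|$. If $d=0$, then $g_\beta\in\bigcap_m2^mR$. This intersection is zero, because $R$ is a Noetherian domain in which $2$ is not a unit.
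\end{proof}

\end{document}
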